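\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\F}{\mathcal F}
\newcommand{\Floc}{\mathcal F^{\mathrm{loc}}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Lb}{\mathbf L}
\newcommand{\act}{\mathfrak a}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\Cth}{Cth}
\DeclareMathOperator{\Fuk}{\mathcal{F}uk}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\title{The Fukaya category of the symplectization of $P\times\R$\\ and the $K$-theory of $\Z_2$}
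\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Legout's category $\Fuk(\R\times Y)$ of Lagrangian cobordisms in the symplectization of $Y=P\times\R$ is pretriangulated, and is quasi-equivalent to the Fukaya category of closed immersed exact Lagrangians in $P$ with augmentations. It differs by a torsion group from the category in which local systems of any rank are allowed. A prime $\ell$ can occur in this group if and only if $\ell$ is odd and $2$ is not a primitive root modulo $\ell^2$. For $Y=J^1M$ we obtain a subcategory of finite index of the derived category of local systems on $M$, which need not be idempotent complete.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(P,\beta)$ be a Liouville manifold of dimension $2n$ with $2c_1(P)=0$, and let $Y=P\times\R$ be its contactization. The main theorem of Legout \cite{Le} provides a unital $A_\infty$-category $\Fuk(\R\times Y)$ over the field $\Z_2$. An object is an exact Lagrangian cobordism $\Sigma\subset\R\times Y$ from $\La^-$ to $\La^+$ with an augmentation $\ep^-$ of $\La^-$, and the morphisms are computed by the Rabinowitz complexes $\Cth_+(\Sigma_0,\Sigma_1)$. This is an existence theorem. Apart from vanishing results and some examples of morphism spaces, the category is not computed there.

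Our aim is to say which category it is. The natural candidate is the compact Fukaya category of $P$, with immersed Lagrangians as in \cite{AJ,AB} and with augmentations as bounding cochains as in \cite{CDGG2}. Much is known about it when the Lagrangians may carry local systems of arbitrary rank. For $P=T^*M$, its relation with the derived category $\Loc(M)$ of finite dimensional local systems goes back to \cite{Na,FSS,Ab1}, and Liu \cite{Liu} recently proved that Legendrians in $J^1M$ with representations of any rank form a category equivalent to $\Loc(M)$. Jeong, Karabas and Lee \cite{JKL} treat plumbings. In these results, local systems are among the generators. An object of $\Fuk(\R\times Y)$ has no local system, and its augmentation has rank one. Most of this paper is devoted to measuring the effect of this restriction.\\

\noindent\textbf{Identification of the category:}
Let $\F(P)$ be the category of Legendrians in $Y$ with augmentations, the morphisms being the Floer complexes of their projections to $P$. Let $\Floc(P)$ and $\Fuk^{\mathrm{loc}}(\R\times Y)$ be the larger categories in which local systems and representations of any finite rank are allowed, see Section \ref{sec:loc}.

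\begin{teo}\label{teo:A}
Each of the two assignments $(\Sigma,\ep^-)\mapsto(\La^\pm,\ep^\pm)$, where $\ep^+$ is the induced augmentation, extends to a quasi-equivalence $\Fuk(\R\times Y)\to\F(P)$. These categories are pretriangulated, and every cobordism is isomorphic to the trivial cylinder over either of its ends. The same holds for $\Fuk^{\mathrm{loc}}(\R\times Y)$ and $\Floc(P)$.
\end{teo}

The proof rests on the acyclicity theorem of \cite{CDGG1}. The ideas of comparing the two ends of a cobordism in this way, and of viewing an augmented link as a twisted complex, come from \cite{CDGG2}.\\

\noindent\textbf{Removing local systems:}
By Theorem \ref{teo:A} we can regard $\Fuk(\R\times Y)$ as a subcategory of $\Floc(P)$, and define
\[D(P)=\operatorname{coker}\big(K_0(\Fuk(\R\times Y))\to K_0(\Floc(P))\big).\]
Call a prime $\ell$ \emph{exceptional} if it is odd and $2$ does not generate $(\Z/\ell^2)^\times$. The first exceptional primes are $7,17,23,31$, and every prime $\ell\equiv\pm1\bmod 8$ is exceptional. Let $m_n$ be the largest divisor of $\prod_{1\leq i\leq(n+1)/2}(2^i-1)$ whose prime factors are all exceptional. Thus $m_n=1$ for $n\leq4$, and $m_n=7$ for $5\leq n\leq8$.

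\begin{teo}\label{teo:B}
\begin{enumerate}
\item An object of $\Floc(P)$ is isomorphic to an object of $\Fuk(\R\times Y)$ if and only if its class in $D(P)$ vanishes.
\item For every Liouville manifold $P$ of dimension $2n$ we have $m_nD(P)=0$.
\item A prime $\ell$ is the order of an element of $D(P)$ for some $P$ if and only if $\ell$ is exceptional.
\end{enumerate}
\end{teo}

To remove a local system, we extend it over an embedded Lagrangian cobordism at whose positive end the monodromy acts by permutations. The topology of this cobordism is supplied by Quillen's plus construction.\\

\noindent\textbf{Jet spaces:}
Let $M$ be a closed connected manifold and $K$ the algebraic $K$-theory spectrum of $\Z_2$. An object $\Ec\in\Loc(M)$ has a class $k(\Ec)=\sum(-1)^ik(H^i\Ec)$ in the finite group $\widetilde K^0(M)=[M,BGL(\Z_2)^+]$. Let $\Lb$ be the Thom spectrum over $SU/SO$ which classifies graded Lagrangian immersions up to cobordism, see Section \ref{sec:bordism}.

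\begin{teo}\label{teo:C}
The category $\Fuk(\R\times J^1M)$ is quasi-equivalent to a strictly full subcategory $\mathcal R(M)\subset\Loc(M)$ whose idempotent completion is $\Loc(M)$, and $D(T^*M)$ is finite. Moreover:
\begin{enumerate}
\item If no exceptional prime divides the order of $k(\Ec)$, then $\Ec\in\mathcal R(M)$.
\item If $\Ec\in\mathcal R(M)$ and $\widetilde\Lb^0(M)_{(\ell)}=0$, then $\ell$ does not divide the order of $k(\Ec)$.
\item Let $M=S^7/(\Z/7)$ be a lens space, with its two simple local systems $V,V^*$ of rank $3$. Then $\Ec\in\mathcal R(M)$ if and only if
\[\sum_i(-1)^i\big([H^i\Ec:V]-[H^i\Ec:V^*]\big)\equiv0\mod 7.\]
\item For every $n\geq7$ there is an $n$-manifold $M$ such that $D(T^*M)$ has $7$-torsion. For this $M$, the category $\Fuk(\R\times J^1M)$ is not idempotent complete.
\end{enumerate}
\end{teo}

Thus the equivalence $\Fuk(\R\times J^1M)\simeq\Loc(M)$ that one would expect is false in general, and the exponent $m_n$ is optimal for $n=7,8$. The obstruction is a $K$-theory class attached to any Legendrian immersion. It is in the spirit of the $K$-theoretic invariants of generating families in \cite{EG,AGI}.

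Two questions remain open here. We do not decide whether $D(P)$ can be nonzero for $n=5,6$. For a general $M$, items 1 and 2 of Theorem \ref{teo:C} bound $D(T^*M)$ from both sides without always determining it.

\section{Background}

\subsection{Geometric set-up}

We follow the conventions of \cite{Le}. The contact form is $dz+\beta$, and at both ends of $\R\times Y$ the almost complex structure is the cylindrical lift of an admissible $J$ on $P$. We fix a trivialization of the square of the canonical bundle of $P$. A \emph{grading} is a real lift of the resulting phase function. Legendrians are closed and may be disconnected. All Legendrians and cobordisms are graded, and every grading is allowed.

As in \cite{Le}, categories are built from a countable collection of cobordisms and from generic data, for which the moduli spaces are regular. Whenever we construct a Legendrian or a cobordism, it is tacitly perturbed into general position and included in the collection. This is needed only countably many times.

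\subsection{The category $\Fuk(\R\times Y)$}

For transverse cobordisms $\Sigma_0,\Sigma_1$, let $CF$ be spanned by their intersection points, $C^\pm$ by the Reeb chords from $\La_1^\pm$ to $\La_0^\pm$, and $\bar C^\pm$ by the chords from $\La_0^\pm$ to $\La_1^\pm$. Omitting shifts, the Rabinowitz and Cthulhu complexes are
\[\Cth_+(\Sigma_0,\Sigma_1)=\bar C^+\oplus CF\oplus C^-,\qquad\Cth(\Sigma_0,\Sigma_1)=C^+\oplus CF\oplus C^-.\]
Each cobordism is given a sequence of small perturbations $\Sigma^{(i)}$, related by continuation elements $e$. We call $i$ the \emph{index}, and we let the perturbations of an end depend only on that Legendrian. The directed category $\mathcal O$ has morphisms $\Cth_+(\Sigma_0^{(i)},\Sigma_1^{(j)})$ for $i<j$, and otherwise only formal units. Then $\Fuk(\R\times Y)$ is the localization of $\mathcal O$ at the continuation elements. We use three facts.

\begin{enumerate}
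\item[(F1)] \cite[Theorems 1 and 2, Section 8.2]{Le} The map $\mfm_2(\,\cdot\,,e)$ is a quasi-isomorphism. For $i<j$, the complex $\Cth_+(\Sigma_0^{(i)},\Sigma_1^{(j)})$ computes the morphisms in the localization. The quasi-equivalence class of the category does not depend on the collection or on the sequences. In particular, a sequence may start at any index.
\item[(F2)] \cite[Sections 8.1 and 9]{Le} For trivial cylinders, $\Cth_+$ is spanned by all mixed chords and $\mfm_d$ counts discs that are rigid up to translation. The transfer maps $\{\bs\Delta_d\}$ and $\{\bs b_d\}$ satisfy the $A_\infty$-functor equations, with values in the complexes of the cylinders over the negative and the positive ends respectively.
\item[(F3)] \cite{CDGG1} The complex $\Cth(\Sigma_0,\Sigma_1)$ is acyclic.
\end{enumerate}

\subsection{Local systems and polygons}\label{sec:loc}

Let $E$ be a local system of finite dimensional $\Z_2$-vector spaces on a Legendrian $\La$. Let $\rho$ assign to each Reeb chord a linear map from the fibre at its upper end to the fibre at its lower end, equal to zero unless the chord has degree $0$. The \emph{weight} of a disc is the composition, along its boundary, of the parallel transports and of the values of $\rho$ at the negative punctures.

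\begin{defi}
The triple $X=(\La,E,\rho)$ is a \emph{brane} if, for every chord, the weights of the rigid discs with positive puncture at this chord add up to zero.
\end{defi}

If $E$ is the constant system $\Z_2$, this says that $\rho$ is an augmentation. A cobordism with a local system, whose negative end is a brane, induces a brane on its positive end by a weighted count of discs. Such cobordisms are the objects of $\Fuk^{\mathrm{loc}}(\R\times Y)$. Each generator of $\Cth_+$ now contributes the space of linear maps between the two fibres, discs are counted with their weights, and continuation elements are tensored with the identity; compare \cite{CDGG1,CDGG3}. Facts (F1)--(F3) keep their proofs, because the one dimensional moduli spaces and the correspondences of discs used there preserve the homotopy classes of boundary arcs.

Write $L\subset P$ for the projection of $\La$. For branes in general position, put
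\[CF(X_0,X_1)=\bigoplus_{c\in L_0\cap L_1}\Hom(E_0,E_1)_c .\]
The operation $\mfm_d$ counts with weights the rigid $J$-holomorphic polygons in $P$ with output $c_0$, inputs $c_1,\dots,c_d$, and any number of negative corners at pure chords $\gamma$. Let $\act(c)=z_0(c)-z_1(c)$ be the difference of the heights of the two Legendrians over $c$, and let $\act(\gamma)$ be the length of $\gamma$. The area of the polygon is
\[\act(c_0)-\sum_{i\geq1}\act(c_i)-\sum\act(\gamma).\]
Translating the Legendrians in the $z$-direction does not change the operations. If each $\La_i$ is placed far above $\La_{i+1}$, the polygons become the discs with one positive corner studied in \cite{EES}.

These operations agree with those of the trivial cylinders in (F2), by the lifting argument of \cite{DR1}. Indeed, a map $(t,u,z)$ to $\R\times P\times\R$ is holomorphic if and only if $u$ is holomorphic and $dt=(dz+u^*\beta)\circ j$. Given a polygon $u$, the condition that the right-hand side be closed is a Poisson equation for $z$, with boundary values prescribed by the Legendrians. It has a unique bounded solution, whatever the signs of the punctures, and $t$ is then unique up to a constant. The same applies to the linearized equations.

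We define $\Floc(P)$ as the localization of the directed category of the branes $X^{(i)}$ at the continuation elements, and $\F(P)$ as the full subcategory where $E=\Z_2$. They satisfy (F1), this being the case of trivial cylinders.

\subsection{$K$-theory}

We write $BGL=BGL_\infty(\Z_2)$. By Quillen \cite{Q},
\begin{equation}\label{eq:Q}
\pi_{2i-1}BGL^+=\Z/(2^i-1),\qquad\pi_{2i}BGL^+=0\qquad(i\geq1).
\end{equation}
For a finite complex $A$, the group $[A,BGL^+]$ is therefore finite of odd order. It equals $\widetilde K^0(A)$ when $A$ is connected. A local system $E$ on $A$ defines a class $k(E)$ in this group, and $k$ is additive in exact sequences.

We also use Thomason's theorem \cite{Th}. Let $\mathcal A$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$, and suppose that every object of $\mathcal D$ is a summand of an object of $\mathcal A$. Then an object of $\mathcal D$ lies in $\mathcal A$ if and only if its class lies in the image of $K_0(\mathcal A)$.

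\section{The transfer functors}

\begin{lem}\label{lem:transfer}
The maps $\bs b_1$ and $\bs\Delta_1$ are quasi-isomorphisms.
\end{lem}

\begin{proof}
We use the notation of \cite[Sections 2 and 3]{Le} for the components of the differentials.

The map $\bs b_1$ takes values in $\bar C^+\oplus C^+$. Its first component is the projection, and its second component restricts to $d_{+0}+d_{+-}$ on $CF\oplus C^-$. Hence its cone contains $\Cth(\Sigma_0,\Sigma_1)$ as a subcomplex, and the quotient is the cone of the identity of $\bar C^+$. It is acyclic by (F3).

The map $\bs\Delta_1$ takes values in $\bar C^-\oplus C^-$. It is the identity on $C^-$ and sends $\bar C^+\oplus CF$ to $\bar C^-$ by $\Delta_1^\Sigma$. Cancel the two copies of $C^-$ in its cone by Gaussian elimination. What remains is $\bar C^+\oplus CF\oplus\bar C^-$ with the differential
\[\begin{pmatrix}\Delta_1^+&0&0\\ d_{0+}&d_{00}&d_{0-}\circ b_1^-\\ \Delta_1^\Sigma&\Delta_1^\Sigma&\Delta_1^-\end{pmatrix}.\]
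Each entry counts the configurations of an entry of the differential of $\Cth(\Sigma_1,\Sigma_0)$, with input and output exchanged. So this complex is dual to $\Cth(\Sigma_1,\Sigma_0)$, and (F3) applies again.
\end{proof}

\begin{lem}\label{lem:cone}
The categories $\F(P)$ and $\Floc(P)$ are pretriangulated.
\end{lem}

\begin{proof}
Shifts are obtained by changing the grading. Represent a morphism of degree $1$ by a cocycle $c\in CF(X_0^{(i)},X_1^{(j)})$ with $i<j$, and let $C$ be the corresponding twisted complex. Translate $\La_1^{(j)}$ far below $\La_0^{(i)}$ and let $\La$ be the union. Define $\rho$ to be $\rho_0$ and $\rho_1$ on the pure chords, and $c$ on the mixed ones. All mixed chords point the same way, so the only new equation for $\rho$ is $\mfm_1(c)=0$. We obtain a brane $X$, which has $E=\Z_2$ if $X_0$ and $X_1$ do.

For $T$ of index greater than $j$ we have $CF(X,T)=\hom(C,T)$, compatibly with all operations, since both sides count the same polygons. Let the sequence of $X$ start at the index $j+1$. The continuation element in $CF(X,X^{(j+1)})$ is then a closed morphism $C\to X^{(j+1)}$. By (F1), it induces isomorphisms on the morphisms to all objects of larger index, hence to all objects. So it is an isomorphism.
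\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:A}]
By (F2), the transfer maps define functors $G^\pm:\mathcal O\to\F(P)$. By Lemma \ref{lem:transfer} and (F1), they are quasi-isomorphisms on the morphisms from index $i$ to index $j>i$. If $e$ is a continuation element, composition with $G^\pm(e)$ is therefore bijective on the cohomological morphisms to $G^\pm(T)$, for every $T$ of large index. Every object of $\F(P)$ is isomorphic to such a $G^\pm(T)$, with $T$ a perturbed trivial cylinder. Thus $G^\pm(e)$ is an isomorphism, and $G^\pm$ descends to $\Fuk(\R\times Y)$.

The induced functor is cohomologically full and faithful by (F1), and it is essentially surjective. A cobordism and the cylinder over its end $\La^\pm$ have the same image under $G^\pm$, so they are isomorphic. Lemma \ref{lem:cone} gives the remaining assertion. The proof with local systems is identical.
\end{proof}

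In particular, the two ends of a cobordism are isomorphic in $\Floc(P)$. A Legendrian isotopy gives a concordance, so it carries every brane to an isomorphic brane.

\section{Removing local systems}

\subsection{Cobordisms with a free positive end}

A \emph{formal Lagrangian} is a compact manifold $N$ with a map $u:N\to P$, a stable complex isomorphism $TN\otimes\C\cong u^*TP$, and a real lift of the associated phase function. Legendrians and the compact parts of cobordisms are examples, of dimensions $n$ and $n+1$. The inclusion $U(n)\to U$ is $2n$-connected, so in these dimensions nothing is lost by working stably. By the Gromov--Lees $h$-principle \cite{EM}, every closed formal Lagrangian of dimension $n$ is homotopic to a Legendrian immersion, unique up to regular homotopy.

For $n\geq2$ the next statement is essentially contained in \cite[Theorem 4.2]{EGL}. We derive it from the ambient surgery of Dimitroglou Rizell \cite{DR2}.

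\begin{prop}\label{prop:h}
Let $W$ be a formal Lagrangian of dimension $n+1$, with boundary the union of a Legendrian $\La\subset Y$ and a manifold $N$. Assume that each component of $W$ meets both $\La$ and $N$. Then $W$ is homotopic, relative to $\La$, to the compact part of an embedded exact Lagrangian cobordism with negative end $\La$.
\end{prop}

\begin{proof}
By the assumption, $W$ is built on $\La$ with handles of index $1\leq k\leq n$. By concatenation it suffices to treat one handle.

The construction of \cite[Section 4]{DR2} starts from a model Legendrian and an isotropic $k$-disc $D$ with boundary on it. It produces an exact Lagrangian cobordism which is the trace of the surgery on $\partial D$, and which is trivial outside $\R\times U$ for an arbitrarily small neighbourhood $U$ of $D$. The framed attaching sphere of our handle and the Legendrian neighbourhood theorem give a contact embedding $\psi$ into $Y$ of a neighbourhood $U_\partial$ of $\partial D$, matching the model Legendrian with $\La$. We have to extend $\psi$ over $U$ in the right homotopy class.

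The inclusion of the model handle and its attaching region in $(\R\times U,\R\times U_\partial)$ is a homotopy equivalence of pairs. Comparing the formal structure of the model handle with that of $W$ therefore gives an extension of $\psi$ to a map $U\to Y$, covered by a stable complex isomorphism of the contact planes. Since $k\leq n$, this isomorphism can be destabilized relative to $U_\partial$.

By the relative $h$-principle for isotropic immersions \cite{EM}, we deform these data, relative to a neighbourhood of $\partial D$, into an isotropic immersion of $D$ with an identification of the symplectic normal bundles. We have $2k\leq k+n<\dim Y$, so after a generic isotropic perturbation the disc is embedded and its interior misses $\La$. The isotropic neighbourhood theorem then extends $\psi$ to a contact embedding near $D$. Implanting the model gives the required cobordism. It is formally homotopic to $W$ relative to $\La$, so the grading extends over it.
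\end{proof}

\subsection{Coverings}

The next lemma is a version for coverings of the relation between representations and augmentations of satellites \cite{NR,CDG}; see also \cite{AB}.

\begin{lem}\label{lem:cover}
Let $X=(\La,E,\rho)$ be a brane with $E=\pi_*\Z_2$ for a finite covering $\pi:\widetilde\La\to\La$. Then $X$ is isomorphic to an object of $\F(P)$.
\end{lem}

\begin{proof}
Identify $\La$ with $\La^{(2)}$, and choose a generic function $h$ on $\widetilde\La$. For $0<s\leq s_0$, the $1$-jet of $sh$ embeds $\widetilde\La$ as a Legendrian $\La_s$ in a standard neighbourhood of $\La^{(2)}$. For small $s$ it has short chords, of length $O(s)$, and one long chord $\gamma_{ab}$ for each chord $\gamma$ of $\La$ and each choice of lifts $a,b$ of its end points. Let $\ep(\gamma_{ab})$ be the corresponding matrix entry of $\rho(\gamma)$, and let $\ep$ vanish on the short chords.

Fix finitely many other branes in general position. We claim that, for small $s$, the rigid polygons involving $\La_s$ and having no short corner correspond bijectively to the rigid polygons involving $\La^{(2)}$ together with lifts to $\widetilde\La$ of their boundary arcs on $\La^{(2)}$.

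The immersions $\widetilde\La\to P$ depend smoothly on $s\geq0$, and all the corners in question remain transverse at $s=0$. So each regular polygon at $s=0$, with its lifts, deforms uniquely. Conversely, take a stable Gromov limit as $s\to0$, the Legendrians being translated so that there is one positive corner. Suppose that at some node the two boundary arcs converge to the same point of $\La^{(2)}$. By Stokes' theorem, the part beyond this node which does not contain the positive corner has no corners and no area. This contradicts stability. The limit is thus an ordinary broken polygon. By regularity and the index formula it is a single rigid polygon, which proves the claim.

The claim gives $\ep(\partial\gamma_{ab})=0$. A disc with a short positive corner has only short negative corners, so it contributes to $\ep\circ\partial$ only if it has none. It is then a non-constant half-plane of area $O(s)$ whose boundary lifts to $\widetilde\La$. There are no such half-planes for small $s$, since rescaling a sequence of them would produce a non-constant limit of zero area. Hence $X_s=(\La_s,\ep)$ is an object of $\F(P)$.

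All the $\La_s$ are Legendrian isotopic to $\La_{s_0}$, which has finitely many augmentations. We can therefore choose finitely many objects $T_j$ of index $3$ representing the isomorphism classes of $X$ and of all the $X_s$. Apply the claim with $X^{(1)}$ and the $T_j$, and give $X_s$ the index $2$. For small $s$, the continuation element $X^{(1)}\to X^{(2)}$ becomes a closed morphism $X^{(1)}\to X_s$ which induces isomorphisms on the morphisms to every $T_j$. Both its source and its target are isomorphic to some $T_j$, so it is an isomorphism.
\end{proof}

\subsection{The plus construction}

\begin{prop}\label{prop:plus}
Let $X=(\La,E,\rho)$ be a brane. If no exceptional prime divides the order of $k(E)\in[\La,BGL^+]$, then $X$ is isomorphic to an object of $\F(P)$.
\end{prop}

\begin{proof}
Fix a component $\La_0$ of $\La$ on which $E\neq0$; the other components can be discarded. For a space $B$, let $h_*(B)$ be the bordism group of closed manifolds $N$ with a map $N\to\La_0\times B$ and a stable isomorphism of $TN$ with the pull-back of $T\La_0$. This is a connective homology theory. Homological stability \cite{Nak,vdK} and the acyclicity of the plus construction give, for large $\nu$,
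\begin{equation}\label{eq:stab}
h_n(B\Sym_\nu)\cong h_n(B\Sym_\infty^+),\qquad h_n(BGL_\nu(\Z_2))\cong h_n(BGL^+),
\end{equation}
where $\Sym_\nu$ is the symmetric group. By \eqref{eq:Q}, $BGL^+$ is the product of its localizations at the odd primes. So $\tilde h_n(BGL^+)$ is the sum of the $\ell$-primary groups $\tilde h_n(BGL^+_{(\ell)})$.

Let $\ell$ be odd and not exceptional. We show that the $\ell$-primary summand lies in the image of $h_n(B\Sym_\infty^+)$, by a transfer argument as in \cite{HS}. The hypothesis says that $\ell$ divides $2^i-1$ only when $i=(\ell-1)j$, and that the $\ell$-adic valuation of $2^i-1$ is then $1+v_\ell(j)$. Let $G=\Z/\ell\wr\Sym_a$ act on the sum of $a$ copies of the augmentation ideal of $\Z_2[\Z/\ell]$. Comparing orders shows that $G$ has index prime to $\ell$ in $GL_{(\ell-1)a}(\Z_2)$. By the transfer, $\tilde h_n(BG)$ maps onto the $\ell$-primary summand for large $a$.

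This representation of $G$ is a complement of the permutation representation $\Z_2^a$ in the permutation representation $\Z_2^{\ell a}$. Since $B\Sym_\infty^+\to BGL^+$ is a map of $H$-groups, the map $BG\to BGL^+$ factors through it on every finite skeleton. This proves the assertion.

Now consider the class in $h_n(BGL^+)$ given by the identity of $\La_0$ and the local system $E^{\oplus r}$. Its components at the exceptional primes vanish, because the corresponding maps $\La_0\to BGL^+_{(\ell)}$ are null-homotopic. So it comes from $h_n(B\Sym_\infty^+)$. By \eqref{eq:stab}, for every large $r$ there is a bordism $W$ from $\La_0$ to some $N$, carrying a local system which restricts to $E^{\oplus r}$ on $\La_0$ and to a permutation local system on $N$. Keep only the component of $W$ containing $\La_0$. It meets $N$, because the identity of $\La_0$ has nonzero degree modulo $2$. The map $W\to\La_0$ and the stable isomorphism of tangent bundles make $W$ a formal Lagrangian.

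Do this for every component and apply Proposition \ref{prop:h}. We obtain a cobordism with a local system whose negative end is $X^{\oplus r}=(\La,E^{\oplus r},\rho^{\oplus r})$, and whose positive end is a brane as in Lemma \ref{lem:cover}. By that lemma and Theorem \ref{teo:A}, $X^{\oplus r}$ is isomorphic to an object of $\F(P)$ for all large $r$. Finally, $X$ is the cone of the inclusion $X^{\oplus r}\to X^{\oplus(r+1)}$, and Lemma \ref{lem:cone} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:B}, items 1 and 2]
By \eqref{eq:Q} and the skeletal filtration, the integer $\prod_{2i-1\leq n}(2^i-1)$ annihilates $[\La,BGL^+]$. Hence Proposition \ref{prop:plus} applies to $X^{\oplus m_n}$ for every brane $X$. This proves item 2. It also shows that every brane is a summand of an object of $\F(P)$, so item 1 follows from Thomason's theorem.
\end{proof}

\section{Family Floer complexes for jet spaces}

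Let $P=T^*M$ with $\beta=-p\,dq$, and fix a metric on $M$. We write $F_x$ for the fibre over $x$, and $Z_E$ for the zero section with the local system $E$. Using the isotopy $(q,p,z)\mapsto(q,\tau p,\tau z)$, we take all Legendrians inside $\{|p|<1\}$, and we take $J$ cylindrical on $\{|p|\geq1\}$. Any other radius would do as well.

\begin{prop}\label{prop:loc}
There is a quasi-equivalence $\Phi:\Floc(T^*M)\to\Loc(M)$ with $\Phi(Z_E)=E$.
\end{prop}

This is the analogue, in our model, of the theorem of Liu \cite{Liu} mentioned in the introduction. We give a proof because we need an action estimate for $\Phi$, and because our Legendrians are not assumed to be relatively pin. The construction follows Abouzaid's family Floer functor \cite{Ab2}, and the use of a steep Morse function comes from \cite{FSS}.

\subsection{Definition of the functor}\label{sec:Phi}

Let $M^\circ\subset M$ be the dense set of points whose fibres are transverse to the Lagrangians of the collection and avoid all possible corners. We use the following model of $\Loc(M)$, see \cite{BS,Ho}. An object consists of finite dimensional graded vector spaces $V_x$ for $x\in M^\circ$, and of maps $\phi_\sigma:V_{x_0}\to V_{x_k}$ of degree $1-k$ for the smooth $k$-simplices $\sigma$ with vertices $x_0,\dots,x_k\in M^\circ$. They satisfy
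\begin{equation}\label{eq:MC}
\sum_{0<i<k}\phi_{\partial_i\sigma}+\sum_{0\leq i\leq k}\phi_{\sigma[i,k]}\,\phi_{\sigma[0,i]}=0,
\end{equation}
and edges act by quasi-isomorphisms. Morphisms are cochains with values in $\Hom(V,V')$, with the twisted differential and the cup product. Restriction to a triangulation with ordered vertices is a quasi-isomorphism on morphisms, as one sees by filtering by dimension.

Write $\Delta^k=\{1\geq t_1\geq\dots\geq t_k\geq0\}$ and $|\sigma|=\sum_i\sup|\partial\sigma/\partial t_i|$. A \emph{fine} triangulation is a high barycentric subdivision of a fixed smooth one, moved slightly so that its vertices are generic. Fix a cut-off function $\chi$ going from $0$ to $1$, with $0\leq\chi'\leq1$. For $s_1\leq\dots\leq s_k$ consider the path
\[q(s)=\sigma\big(\chi(s-s_1),\dots,\chi(s-s_k)\big).\]
Given branes $X_0,\dots,X_d$ of increasing index, a \emph{strip over $\sigma$} consists of such parameters and of a $J_\sigma$-holomorphic map $u:\R\times[0,1]\to T^*M$, up to simultaneous translation, such that:
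\begin{itemize}
\item $u(s,0)\in F_{q(s)}$;
\item $u(\cdot,1)$ runs along $L_0,\dots,L_d$, with inputs $c_1,\dots,c_d$ and negative corners at pure chords $\gamma$;
\item $u$ converges to $y\in F_{x_0}\cap L_0$ at $-\infty$ and to $y'\in F_{x_k}\cap L_d$ at $+\infty$.
\end{itemize}
The strip is oriented so that $y$ is an input, and constant strips are excluded when $k=0$.

The structures $J_\sigma$ depend on the parameters and on the point of the strip. They equal $J$ near $\R\times\{1\}$ and on $\{|p|\geq1\}$, and for each $k$ they stay in a fixed $C^\infty$-bounded set. We choose them by induction on $k$. They restrict to the data of $\partial_i\sigma$ when $s_i=s_{i+1}$, agree with the data of the vertices at the two ends, and are glued from the data of $\sigma[0,i]$ and $\sigma[i,k]$ when $s_{i+1}-s_i$ is large. A constant edge gets the data of its vertex. Every strip lies in $\{|p|<1\}$ near its ends, and constant strips are regular. Hence generic choices make all the moduli spaces regular.

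\begin{lem}\label{lem:energy}
A strip over $\sigma$ satisfies $|p|\leq e^{|\sigma|}$ and
\begin{equation}\label{eq:energy}
0\leq\int u^*d\beta\leq z(y)-z(y')-\sum\act(c_i)-\sum\act(\gamma)+|\sigma|e^{|\sigma|}.
\end{equation}
\end{lem}

\begin{proof}
Let $(s,\theta)$ be the coordinates of the strip, and $w=\log|p\circ u|$. Where $w>0$ this function is subharmonic, and along $\theta=0$ the Cauchy--Riemann equation gives
\[|\partial_\theta w|=|p\cdot q'(s)|/|p|\leq|\sigma|.\]
For $C>|\sigma|$, the function $w-C(1-\theta)$ therefore has no positive maximum in the interior or on $\theta=0$. It is negative on $\theta=1$ and near the ends, so $w\leq C$. Stokes' theorem now gives \eqref{eq:energy}, the last term bounding $\int p\,dq$ along $\theta=0$.
\end{proof}

For a brane $X$, put $V_x=\bigoplus_{y\in F_x\cap L}E_y$. Let $\phi_\sigma$ be the weighted count of rigid strips over $\sigma$ with $d=0$. For $d\geq1$, the same count defines a cochain $\Phi_d(c_d,\dots,c_1)$.

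By Lemma \ref{lem:energy}, Gromov compactness applies. A one dimensional moduli space has three kinds of ends: two parameters $s_i,s_{i+1}$ meet; the strip breaks into strips over $\sigma[0,i]$ and $\sigma[i,k]$; or a polygon splits off the side $\theta=1$. Polygons attached at a pure chord cancel by the definition of a brane, and the others contribute the operations $\mfm_j$. For $d=0$ we get \eqref{eq:MC}, and for $d\geq1$ we get the $A_\infty$-functor equations.

A constant edge acts by the identity. For an edge $\sigma$, apply \eqref{eq:MC} to the $2$-simplex
\begin{equation}\label{eq:back}
(t_1,t_2)\mapsto\sigma(t_1-t_2)
\end{equation}
and to its analogue for the reversed edge. This shows that $\phi_\sigma$ is a homotopy equivalence. Thus $\Phi(X)=(V,\phi)$ defines a functor from the directed category to $\Loc(M)$.

For the zero section, or any graph, only edges contribute to $\phi$ for degree reasons. The number of strips over an edge is odd, because $\phi_\sigma$ is invertible when $E=\Z_2$. Projecting a strip to $M$ shows that its weight is the parallel transport along the edge. Hence $\Phi(Z_E)=E$.

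It remains to pass to the localization. The proof of the continuation theorem in \cite[Section 7]{Le} shows that, for a fixed test Lagrangian and small perturbations, multiplication by $e$ is triangular for the action, with the identity on the diagonal. Only triangles of small area, which stay near $L$, are counted in that proof, so it applies with a fibre $F_x$ as test Lagrangian. We choose the perturbations of each Legendrian small enough for one fibre, and take $J_x=J$ there. Then $\Phi_1(e)$ is a quasi-isomorphism at $x$, hence everywhere since $M$ is connected. So $\Phi$ descends to $\Floc(T^*M)$.

\subsection{A local count}

\begin{lem}\label{lem:local}
Let $c\in L_0\cap L_1$ lie over $x\in M$, on branches $j^1h_0$ and $j^1h_1$, and let $k$ be the Morse index of $g=h_0-h_1$ at $x$. Let $D$ be a compact $k$-dimensional submanifold of the domain of $g$. Assume that $g|_D$ attains its maximum only at $x$, which is an interior and nondegenerate maximum.

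For a sufficiently fine triangulation of $D$, consider the strips over its $k$-simplices with input $c$ and limits on the two given branches. They stay close to $c$, they have no other corner, and their number is odd.
\end{lem}

\begin{proof}
By \eqref{eq:energy}, as the mesh tends to zero the contributing simplices converge to $x$ and the areas tend to zero. There is no corner at a pure chord, and by Gromov compactness the strips converge to the constant map $c$. Their number thus depends only on the data near $c$, and it is unchanged by small perturbations of these data. We may therefore replace the Legendrians by the $1$-jets of any extensions of the germs $h_0,h_1$ to $M$, with $E=\Z_2$. Then $\Phi_1$ is a chain map to ordinary cochains, and we must show that $\langle\Phi_1(c),D\rangle=1$. We use induction on $k$.

If $k=0$, choose $g$ with $x$ as its only local minimum. Then $c$ represents the unit in the Floer cohomology of two Hamiltonian isotopic embedded graphs. It acts invertibly on the one dimensional Floer cohomology with a fibre, which is the assertion.

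Let $k\geq1$. By the Morse lemma, all germs $(g,D)$ of index $k$ are diffeomorphic up to an additive constant. So we may choose $g$ to contain the birth model
\[y_1^3-3y_1-2(y_2^2+\dots+y_k^2)+y_{k+1}^2+\dots+y_n^2,\]
with $x=(-1,0,\dots,0)$, and replace $D$ by the ball of radius $2$ about $x$ in $\R^k$, keeping the triangulation near $x$. The point $x'=(1,0,\dots,0)$ is critical of index $k-1$ and gives a generator $c'$. We arrange that no other critical point has its value in $[g(x'),g(x)]$.

On $\partial D$ the model equals $y_1(y_1+1)^2-6$, which has a unique and nondegenerate maximum at $x'$. By induction,
\[1=\langle\Phi_1(c'),\partial D\rangle=\langle\Phi_1(\mfm_1c'),D\rangle.\]
Every generator other than $c$ in $\mfm_1c'$ has action greater than $g(x)$, and contributes zero by \eqref{eq:energy}. Hence $\langle\Phi_1(c),D\rangle=1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loc}}

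Every object of $\Loc(M)$ is an iterated cone of shifted local systems. By Lemma \ref{lem:cone}, it is enough to prove that $\Phi$ is cohomologically full and faithful. To do so, we may move two given branes $X_0,X_1$ by Legendrian isotopies.

After a small isotopy, choose a Morse function $f$ with $|df|<1/2$ and critical points $x_1,\dots,x_m$ of strictly increasing values, with the following property. Over a Morse chart $\{|q_\pm|\leq r\}$ around $x_j$, in which $f=f(x_j)+|q_+|^2-|q_-|^2$, the Legendrians $\La_0$ and $\La_1$ are unions of $1$-jets of functions $h_a$ and $h'_b$, and the functions $h_a-h'_b$ have pairwise disjoint ranges. Order the pairs $(a,b)$ by these ranges, and take $r^2$ smaller than the gaps between the critical values of $f$.

Replace $\La_0$ by $\tau\La_0+j^1f$ and $\La_1$ by $\tau\La_1$, with $\tau$ small. There is then exactly one intersection point $c_{jab}$ for each triple $(j,a,b)$. It lies over the critical point of $g_{ab}=f+\tau(h_a-h'_b)$ at distance $O(\tau)$ from $x_j$, and
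\[\act(c_{jab})=f(x_j)+\tau(h_a-h'_b)(x_j)+O(\tau^2).\]
Set $M_{j-1}=\{f\leq f(x_j)-r^2/2\}$ and $M_m=M$. Let $H_j=\{|q_+|\leq\tau^{2/3},\ |q_-|\leq r\}$, and let $\partial_-H_j$ be its part where $|q_-|=r$. Let $D_{jab}\subset H_j$ be the disc through the critical point of $g_{ab}$ on which $q_+$ is constant. Having fixed $\tau$, take a fine triangulation in which all these sets, slightly moved, are subcomplexes.

Filter $CF(X_0,X_1)$ by the spans of the $c_{iab}$ with $i\geq j$, and filter the cochains by vanishing on $M_{j-1}$. By \eqref{eq:energy}, $\Phi_1$ respects these filtrations. By Morse theory, restriction from $(M_j,M_{j-1})$ to $(H_j,\partial_-H_j)$ is a quasi-isomorphism for all local coefficients. So it suffices to treat the map from the span of the $c_{jab}$, for a fixed $j$, to the cochains of $(H_j,\partial_-H_j)$.

Both of these complexes are filtered by the order on the pairs $(a,b)$, again by the action. On $H_j$ we have $f\leq f(x_j)+\tau^{4/3}$, so \eqref{eq:energy} shows that $\Phi_1$ respects this filtration too. A strip over a short edge from a branch to itself has small area. As in the proof of Lemma \ref{lem:local}, it stays near one point and is counted as for a graph. The $(a,b)$-graded piece of the target is therefore, up to shift, the ordinary cochain complex
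\[C^*\big(H_j,\partial_-H_j;\Hom(E_{0,a},E_{1,b})\big).\]
Evaluation on $D_{jab}$ identifies its cohomology with $\Hom(E_{0,a},E_{1,b})$. The function $g_{ab}$ is strictly concave on $D_{jab}$, so Lemma \ref{lem:local} shows that $\Phi_1$ induces the identity on this graded piece. Hence $\Phi_1$ is a quasi-isomorphism.\qed

\section{The obstruction}

\subsection{A $K$-theory class for Legendrian immersions}

We use Waldhausen's model $\Omega|wS_\bullet|$ of the $K$-theory space of $\Z_2$, where $wS_p$ classifies finite complexes with a filtration of length $p$ \cite{W}. An object $\Ec\in\Loc(M)$ gives a map $M\to wS_1$, hence a class $[\Ec]\in K^0(M)$. By additivity, its reduced part is $k(\Ec)$.

\begin{prop}\label{prop:kappa}
To every graded Legendrian immersion $\iota:N\to J^1M$ of a closed manifold one can attach a class $\kappa(\iota)\in K^0(M)$ such that:
\begin{enumerate}
\item $\kappa$ is invariant under regular homotopy;
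\item $\kappa(\La)=[\Phi(\La,\ep)]$ for every object $(\La,\ep)$ of $\F(T^*M)$;
\item if $A\subset M$ is a connected subcomplex, and every component of $N$ whose projection meets $A$ is a translate of the zero section, then the reduced part of $\kappa(\iota)|_A$ vanishes.
\end{enumerate}
\end{prop}

\begin{proof}
After rescaling, all immersions and regular homotopies lie in $\{|p|<1\}$. We use the strips of Section \ref{sec:Phi} with $d=0$, without corners, and with a continuous lift to $N$ of the side $\theta=1$. The generators over $x$ are the points of $N$ above $x$. There is $\hbar>0$ such that no bubble of area less than $\hbar$ can form on that side. When $\iota$ is embedded, we also take $\hbar$ smaller than every Reeb chord. Fix $0<\delta<\hbar/2$.

Take a fine triangulation $T$, with regular data, whose simplices satisfy $|\sigma|\leq\eta$ for some $\eta<\min(1/4,\hbar/8)$. Call a level $a\in\R$ \emph{admissible} for $\sigma$ if its distance from the height $z$ of every generator over a vertex of $\sigma$ exceeds $4\eta$. The simplices for which $a$ is admissible form a subcomplex $T_a$.

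The heights of the points of $N$ over any $x\in M$ form a compact set. It has measure zero, by Sard's theorem applied to local generating functions, and it depends upper semicontinuously on $x$. So for small $\eta$, every interval of length $\delta/3$ contains an admissible level for any given simplex.

Let $a_0<\dots<a_p$ with $a_p-a_0<\delta$, and work over $T_{a_0}\cap\dots\cap T_{a_p}$. By \eqref{eq:energy}, no strip leads from a generator below $a_i$ to one above $a_i$, and the strips between generators with heights in $(a_0,a_p)$ have area less than $\hbar$. The same holds over the simplices \eqref{eq:back}. Thus no bubbling occurs, and all breaking happens at generators in this range. These generators therefore span a local system of complexes filtered by the levels $a_i$, on which edges act by filtered homotopy equivalences.

Modelling $wS_p$ by the maximal Kan complex in the dg nerve of filtered complexes, we obtain maps
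\[B_p=\coprod_{\substack{a_0<\dots<a_p\\ a_p-a_0<\delta}}T_{a_0}\cap\dots\cap T_{a_p}\longrightarrow wS_p.\]
They commute with the face maps, which forget a level, and so define $|B_\bullet|\to|wS_\bullet|$.

The fibre of $|B_\bullet|\to M$ over an open simplex is the complex of finite sets of admissible levels of diameter less than $\delta$. It is contractible. Indeed, any finite set of admissible levels can be enlarged to one with consecutive gaps less than $\delta$, and the corresponding subcomplex collapses by repeatedly removing its lowest vertex. The same holds for the levels far below, or far above, all of $N$, and these two subspaces map to the base point of $|wS_\bullet|$.

Hence there is a map $M\times[0,1]\to|B_\bullet|$ over $M$ which goes from the low levels to the high levels, and it is unique up to homotopy. We define $\kappa(\iota)$ as the resulting map $M\to\Omega|wS_\bullet|$.

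Decreasing $\delta$ only shrinks $B_\bullet$. The construction also applies to a triangulation of $M\times[0,1]$ whose simplices project to small simplices of $M$. So $\kappa(\iota)$ does not depend on $\delta$, on the $J_\sigma$, or on the sufficiently fine subdivision.

Along a regular homotopy, $\delta$ and $\eta$ can be chosen uniformly. For each immersion, $\kappa$ is computed from finitely many levels and finitely many regular rigid strips, and these persist for nearby immersions. Thus $\kappa$ is locally constant, which proves item 1.

For item 2, a strip between generators whose heights differ by less than $\delta$ has no corner, by \eqref{eq:energy}. The filtered systems above are therefore subquotients of $\Phi(\La,\ep)$. The maps $B_p\to wS_p$ then extend to all sequences of admissible levels, without the condition $a_p-a_0<\delta$. In this larger space the fibres are still contractible, and we can go from a low level to a high level along a single edge. That edge classifies $\Phi(\La,\ep)$.

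Item 3 follows in the same way. A strip without corners stays on one component of $N$, so over $A$ the filtered systems are subquotients of a direct sum of constant systems.
\end{proof}

\subsection{Lagrangian bordism}\label{sec:bordism}

A formal Lagrangian in $T^*M$ is a map $u:N\to M$ with a lift of the virtual bundle $TN-u^*TM$ along $SU/SO\to BO$, where $SU/SO$ is viewed as the universal cover of $U/O$. Let $\Lb$ be the Thom spectrum of the negative of the tautological virtual bundle on $SU/SO$. The Pontryagin--Thom construction and Atiyah duality identify the bordism group of closed formal Lagrangians of dimension $n$ with $\Lb^0(M)$; compare \cite{Au}. Those lying over the complement of a subcomplex $A$ form the group $\Lb^0(M,A)$. The zero section represents $1$, and its shift by one represents $-1$.

Let $\ell$ be an odd prime. The homology $H_*(SU/SO;\Z_{(\ell)})$ is an exterior algebra on generators of degrees $5,9,13,\dots$. The $\ell$-local stable stems vanish in degrees $0<j<2\ell-3$, and equal $\Z/\ell$ in degree $2\ell-3$. The Thom isomorphism and the Atiyah--Hirzebruch spectral sequence then give
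\begin{equation}\label{eq:piL}
\pi_j(\Lb)_{(\ell)}\cong H_j(SU/SO;\Z_{(\ell)})\quad\text{for }j<2\ell-3,
\end{equation}
and show that the torsion of $\pi_{2\ell-3}(\Lb)_{(\ell)}$ is annihilated by $\ell$.

\begin{prop}\label{prop:obs}
Let $A\subset M$ be a connected subcomplex, and let $m\geq1$ annihilate the image of $\widetilde\Lb^0(M)\to\widetilde\Lb^0(A)$. Then $m\,k(\Phi X)|_A=0$ for every object $X$ of $\F(T^*M)$.
\end{prop}

\begin{proof}
Let $\xi\in\Lb^0(M)$ be the class of the Legendrian of $X$, and let $b\in\pi_0\Lb=\Z$ be its degree. Then $m(\xi-b)$ restricts to zero on $A$, so it comes from $\Lb^0(M,A)$.

By the proof of Lemma \ref{lem:cone}, $X^{\oplus m}$ is represented by an augmented Legendrian $\La$ of class $m\xi$. Thus $\La$ is formally bordant to a Legendrian immersion $\iota$ which is the union of graded translates of the zero section and of an immersion over $M\setminus A$. We may assume that $\La$ and $\iota$ are non-empty, and we make the bordism connected by interior connected sums.

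Proposition \ref{prop:h} and Theorem \ref{teo:A} give an object $(\La^+,\ep^+)\cong X^{\oplus m}$ with $\La^+$ regularly homotopic to $\iota$. By Proposition \ref{prop:kappa},
\[m[\Phi X]=\kappa(\La^+)=\kappa(\iota),\]
and the reduced part of this class vanishes on $A$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:C}}

Let $\mathcal R(M)$ be the essential image of $\F(T^*M)$ under $\Phi$. It is quasi-equivalent to $\Fuk(\R\times J^1M)$ by Theorem \ref{teo:A} and Proposition \ref{prop:loc}. It contains $\Ec^{\oplus m_n}$ for every $\Ec$, so its idempotent completion is $\Loc(M)$.

\textit{1.} Let $E$ and $E'$ be the sums of the even and of the odd cohomology systems of $\Ec$, and let $r$ be the order of $\widetilde K^0(M)$. In $K_0(\Loc(M))$, the class of $\Ec$ is
\[[E\oplus E'^{\oplus(r-1)}]-[E'^{\oplus r}].\]
These two local systems have classes $k(\Ec)$ and $0$. Both lie in $\mathcal R(M)$ by Proposition \ref{prop:plus}, hence so does $\Ec$ by item 1 of Theorem \ref{teo:B}. In particular, $D(T^*M)$ is a subquotient of $\widetilde K^0(M)$, and it is finite.

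\textit{2.} The group $\widetilde\Lb^0(M)$ is finitely generated, so here it is finite of order prime to $\ell$. Apply Proposition \ref{prop:obs} with $A=M$.

\textit{3 and 4.} Let $A=S^7/(\Z/7)$ and $M=A\times M'$, with $M'$ closed and connected, possibly a point. By \eqref{eq:piL}, the only nonzero group $\pi_j(\Lb)_{(7)}$ with $1\leq j\leq7$ is $\pi_5=\Z_{(7)}$. Since $H^5(A;\Z)=0$, the group $\widetilde\Lb^0(A)$ is finite of order prime to $7$.

Quillen's Brauer lift $BGL^+\to BU$ \cite{Q} sends $k(V)$ to the reduced class of $\lambda\oplus\lambda^2\oplus\lambda^4$, where $\lambda$ is a line bundle whose first Chern class $v$ generates $H^2(A;\Z)=\Z/7$. The total Chern class of this bundle is
\[(1+v)(1+2v)(1+4v)=1+v^3.\]
As $v^3$ generates $H^6(A;\Z)=\Z/7$, the order of $k(V)$ is divisible by $7$. By Proposition \ref{prop:obs}, the pull-back of $V^{\oplus r}$ to $M$ is not in $\mathcal R(M)$ when $r$ is prime to $7$. This proves item 4.

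For $M=A$, the group $K_0(\Loc(M))$ is free on $\Z_2$, $V$ and $V^*$. The subcategory $\mathcal R(M)$ contains $\Z_2$. It contains the regular representation $\Z_2\oplus V\oplus V^*$ by Lemma \ref{lem:cover}, and it contains $V^{\oplus7}$ because $m_7=7$. These three classes generate the subgroup of index $7$ described in item 3. Since $V\notin\mathcal R(M)$, the image of $K_0(\mathcal R(M))$ is exactly this subgroup. Item 1 of Theorem \ref{teo:B} concludes.\qed

\subsection{End of the proof of Theorem \ref{teo:B}}

By item 2, only exceptional primes can occur. Conversely, let $\ell$ be exceptional. Let $d$ be the order of $2$ modulo $\ell$, let $j=2d-1$, and let $\ell^e$ be the largest power of $\ell$ dividing $2^d-1$. Put $m=1$ if $d<\ell-1$, and $m=\ell$ if $d=\ell-1$. In the second case $e\geq2$, so $m<\ell^e$ in both cases. By Section \ref{sec:bordism}, $m$ annihilates the $\ell$-primary torsion of $\pi_j\Lb$.

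By \eqref{eq:Q} there is a map $S^j\to BGL^+$ of order $\ell^e$. Extend it over the Moore space $Q=S^j\cup_{\ell^e}D^{j+1}$. Pull back to $S^j\subset Q$ the fibration $BGL\to BGL^+$, whose fibre is acyclic. Up to homotopy we obtain connected simplicial complexes $\widetilde S\subset\widetilde Q$ with a map $\widetilde Q\to BGL$, and the projections $\widetilde S\to S^j$ and $\widetilde Q\to Q$ are stable homotopy equivalences.

Since $S^j$ is compact, there is a finite connected subcomplex $A\subset\widetilde S$ such that $A\to S^j$ has a stable section. The inclusion $A\to\widetilde Q$ factors stably through $S^j\to Q$. Since $A$ and $Q$ are compact, the same is true of the inclusion of $A$ in some finite connected subcomplex $A'\subset\widetilde Q$.

Let $M$ be the double of a regular neighbourhood of $A'$ in a Euclidean space. It retracts onto $A'$, and the composition $M\to A'\to BGL$ defines a local system $E$ of finite rank. Because of the stable section, $k(E)|_A$ has order $\ell^e$.

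On the other hand, the restriction $\widetilde\Lb^0(M)\to\widetilde\Lb^0(A)$ factors through $\widetilde\Lb^0(Q)\to\pi_j\Lb$. The image of the latter map is annihilated by $\ell^e$, hence by $m$. By Proposition \ref{prop:obs}, $Z_E^{\oplus r}$ is not isomorphic to an object of $\F(T^*M)$ for any $r$ prime to $\ell$. So $\ell$ divides the order of the class of $Z_E$ in the finite group $D(T^*M)$.\qed

\end{document}
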